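\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\mathsf{span}}

\title{On the Kotlar--Ziv serial base exchange conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{base exchange, serial symmetric exchange, representable matroid}
\subjclass[2020]{Primary: 05B35, Secondary: 15A03}

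\begin{document}

\begin{abstract}
By Greene's theorem, if $B_0$ and $B_1$ are bases of a finite matroid and $X\subseteq B_0$, then there is a $Y\subseteq B_1$ for which $(B_0\setminus X)\cup Y$ and $(B_1\setminus Y)\cup X$ are bases. Kotlar and Ziv conjectured that, for a suitable $Y$, this exchange can be carried out one element at a time, with both sets being bases after every step. They proved it for $|X|=2$.

We disprove the conjecture and determine the sizes of $X$ for which it is true. It fails for a four-element set in a matroid of rank seven, and over every field it fails for an eight-element set in a representable matroid. It holds whenever $|X|\leq 3$, even in infinite matroids. All the proofs are elementary and can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

Let $B_0$ and $B_1$ be bases of a finite matroid. For each $x\in B_0$ some $y\in B_1$ makes both $B_0-x+y$ and $B_1-y+x$ a base \cite{Brualdi}. Greene \cite{Greene} showed that an arbitrary subset of $B_0$ can be traded in the same symmetric way. One would like to know if the exchange of a set can always be built up from exchanges of single elements.

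\begin{dfn}\label{def: serial}
Let $B_0$ and $B_1$ be disjoint bases of a matroid. For $X\subseteq B_0$ and $Y\subseteq B_1$, we call $(X,Y)$ an \emph{exchange pair} if $(B_0\setminus X)\cup Y$ and $(B_1\setminus Y)\cup X$ are bases. A $k$-element set $X\subseteq B_0$ is \emph{serially exchangeable} if there are an enumeration $x_1,\dots,x_k$ of $X$ and distinct $y_1,\dots,y_k\in B_1$ such that $(\{x_1,\dots,x_i\},\{y_1,\dots,y_i\})$ is an exchange pair for every $i\leq k$.
\end{dfn}

\begin{conj}[Kotlar and Ziv \cite{KZ}]\label{conj: KZ}
If $B_0$ and $B_1$ are disjoint bases of a finite matroid, then every $X\subseteq B_0$ is serially exchangeable.
\end{conj}

The case $X=B_0$ goes back to Gabow \cite{Gabow} (see also \cite{CM}), and it has been confirmed for sparse paving \cite{Bonin}, split \cite{BS} and regular matroids \cite{BMS}, among others. Less is known about general subsets. Kotlar and Ziv \cite{KZ} settled the case $|X|=2$. Kotlar \cite{Kotlar} proved that if the rank is at least three, then \emph{some} three-element subset of $B_0$ is serially exchangeable. McGuinness \cite{McG} verified the conjecture for small random subsets of random bases over finite fields. If only one of the two sets has to be a base after each step, then even the order of the steps can be prescribed, as follows from a theorem of Kotlar, Roda and Ziv \cite{KRZ}. Jank\'o and Jo\'o \cite{JJ} extended this theorem to infinite finitary matroids. They also proved that Greene's theorem holds in every matroid for finite $X$, and that it may fail for infinite $X$. Recently Larson \cite{Larson} refuted White's conjecture on symmetric exchanges. In that problem the final bases are prescribed and an element may move several times, and we make no use of his example.

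We show that Conjecture \ref{conj: KZ} is false. In our first example not even the first step can be taken correctly:

\begin{restatable}{thm}{FourFails}\label{thm: four}
There is a $\mathrm{GF}(4)$-representable matroid of rank $7$ with disjoint bases $B_0$ and $B_1$ and a four-element set $X\subseteq B_0$ such that, whenever $(X,Y)$ is an exchange pair, there are no $x\in X$ and $y\in Y$ for which $(\{x\},\{y\})$ is an exchange pair. In particular, $X$ is not serially exchangeable.
\end{restatable}

This strong form of failure cannot occur in characteristic zero (Remark \ref{rem: trace}). Still, no choice of the field saves the conjecture. It is false, for instance, for binary and for real matroids:

\begin{restatable}{thm}{EveryField}\label{thm: every field}
For every field $\F$ there is an $\F$-representable matroid of rank $24$ with disjoint bases $B_0$ and $B_1$ and an eight-element set $X\subseteq B_0$ that is not serially exchangeable.
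\end{restatable}

Our positive result shows that the number four in Theorem \ref{thm: four} is best possible:

\begin{restatable}{thm}{ThreeHolds}\label{thm: three}
If $B_0$ and $B_1$ are disjoint bases of a finite or infinite matroid, then every $X\subseteq B_0$ with $|X|\leq 3$ is serially exchangeable.
\end{restatable}

Together with Lemma \ref{lem: padding} below, these theorems say that Conjecture \ref{conj: KZ} is true for sets of size $k$ if and only if $k\leq 3$. Our examples have $X\neq B_0$, so they do not decide Gabow's special case.

The counterexamples combine a count resembling one in \cite{JJ} with that paper's idea of forced choices. In the proof of \cite[Proposition 4.2]{JJ}, the base $B_1$ is distributed between two minors. A failure of the exchange would produce a set that is spanned in both minors, and such a set is ruled out by counting. In the proof of \cite[Theorem 1.3]{JJ}, cuts with a single undecided edge force one choice after another, until the result cannot be a pair of bases. We build finite matroids in which a count of the first kind holds with equality, so that $Y$ has no room for an element that is counted on both sides. Then we use forced choices to make a serial exchange pick such an element. The proof of Theorem \ref{thm: three} starts from the exchange pair provided by \cite[Proposition 4.2]{JJ} and continues in the minors obtained by contracting the first exchanged element.

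Section \ref{sec: notation} fixes the notation. The counterexamples, Theorems \ref{thm: four} and \ref{thm: every field}, are constructed in Section \ref{sec: counterex}, and Theorem \ref{thm: three} is proved in Section \ref{sec: positive}.

\section{Basic definitions and notation}\label{sec: notation}

Infinite matroids are meant in the sense of \cite{BDKPW}. They play a role only in Theorem \ref{thm: three}. We write $M/K$ and $M-K$ for the contraction and the deletion of $K$, and $M^*$ for the dual of $M$. A \emph{line} is a flat of rank two. Two non-loops are \emph{parallel} if they span each other; in particular, every non-loop is parallel to itself. We will use that a circuit and a cocircuit never have exactly one common element, which is also true in infinite matroids \cite{BDKPW}. The following form of Greene's theorem is needed as well.

\begin{prop}[{\cite[Proposition 4.2]{JJ}}]\label{prop: Greene}
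Let $B_0$ and $B_1$ be bases of a matroid and let $X\subseteq B_0$ be finite. Then some $Y\subseteq B_1$ makes both $(B_0\setminus X)\cup Y$ and $(B_1\setminus Y)\cup X$ a base.
\end{prop}

\begin{lem}\label{lem: padding}
Let $B_0,B_1$ and $X$ be as in Definition \ref{def: serial}, and add to the matroid a new component consisting of two parallel elements $e$ and $e'$. If $X+e$ is serially exchangeable with respect to $B_0+e$ and $B_1+e'$, then $X$ is serially exchangeable with respect to $B_0$ and $B_1$.
\end{lem}
\begin{proof}
Every base of the new matroid contains exactly one of $e$ and $e'$, so these two are exchanged in the same step. Omit that step.
\end{proof}

For a field $\F$ and a finite set $X$, the elements of $\F^X$ are column vectors, $v(x)$ is the $x$-coordinate of $v$, and $e_x$ is the unit vector at $x$. For a subspace $W\subseteq\F^X$ we let $W^{\perp}:=\{v:\ v^{\tp}w=0\text{ for all }w\in W\}$, which has dimension $|X|-\dim W$. The identity matrix is denoted by $I$, and $P[Z,Y]$ is the submatrix of $P$ with row set $Z$ and column set $Y$. Invertible matrices are understood to be square.

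\section{The failure of serial symmetric exchange}\label{sec: counterex}

\subsection{Exchange pairs and matrices}

Let $X$ and $B$ be disjoint finite sets. By a \emph{system} on $X$ we mean a family $(p_y,q_y)_{y\in B}$ of pairs of vectors in $\F^X$ with
\[ \sum_{y\in B}p_yq_y^{\tp}=I. \]
If $P$ and $Q$ are the $X\times B$ matrices with columns $p_y$ and $q_y$ respectively, then this equation reads $PQ^{\tp}=I$. The next lemma is the usual description of base exchange by minors of matrices, in the form we need.

\begin{lem}\label{lem: system}
For every system $(p_y,q_y)_{y\in B}$ on $X$ there is an $\F$-representable matroid with disjoint bases $B_0\supseteq X$ and $B_1=B$ that has the following property. For $Z\subseteq X$ and $Y\subseteq B$, the pair $(Z,Y)$ is an exchange pair if and only if $P[Z,Y]$ and $Q[Z,Y]$ are both invertible.
\end{lem}
\begin{proof}
We represent the matroid in $\F^B$. An element $y\in B$ is represented by $e_y$ and an element $x\in X$ by $Q^{\tp}e_x$. We add a set $K$ of new elements represented by a basis of $\ker P$. As $PQ^{\tp}=I$, the matrix $P$ induces an isomorphism $\F^B/\ker P\to\F^X$ that takes the vector of $x\in X$ to $e_x$ and the vector of $y\in B$ to $p_y$. Hence $B_0:=X\cup K$ is a base, and $(B_0\setminus Z)\cup Y$ is a base exactly when $P[Z,Y]$ is invertible. Modulo the unit vectors representing $B\setminus Y$, the vectors of $Z$ are the rows of $Q[Z,Y]$. Thus $(B\setminus Y)\cup Z$ is a base exactly when $Q[Z,Y]$ is invertible.
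\end{proof}

From now on, the exchange pairs of a system are those of this matroid. Here is the count that holds with equality.

\begin{lem}\label{lem: tight}
Let $(p_y,q_y)_{y\in B}$ be a system on $X$ and let $W\subseteq\F^X$ be a subspace such that every $y\in B$ satisfies $p_y\in W$ or $q_y\in W^{\perp}$. Suppose that $(X,Y)$ is an exchange pair, and put
\[ Y_0:=\{y\in Y:\ p_y\in W\},\qquad Y_1:=\{y\in Y:\ q_y\in W^{\perp}\}. \]
Then $Y_0\cap Y_1=\emptyset$. Furthermore, the vectors $q_y$ $(y\in Y_0)$ are linearly independent modulo $W^{\perp}$, and the vectors $p_y$ $(y\in Y_1)$ are linearly independent modulo $W$.
\end{lem}
\begin{proof}
By Lemma \ref{lem: system}, both $(p_y)_{y\in Y}$ and $(q_y)_{y\in Y}$ are bases of $\F^X$. Therefore
\[ |X|=|Y_0\cup Y_1|\leq |Y_0|+|Y_1|\leq\dim W+\dim W^{\perp}=|X|, \]
and there is equality throughout. So $Y_0$ and $Y_1$ are disjoint, $(p_y)_{y\in Y_0}$ is a basis of $W$, and $(q_y)_{y\in Y_1}$ is a basis of $W^{\perp}$. The last two assertions follow.
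\end{proof}

\subsection{A counterexample with four elements}

\FourFails*
\begin{proof}
Let $\F=\mathrm{GF}(4)$ and identify $X$ with $\F$. Write $\one\in\F^X$ for the all-one vector and define $\tau\in\F^X$ by $\tau(t):=t$. The set $B$ consists of an element $y$ and of elements $u_s$ and $v_s$ for the three non-zero $s\in\F$. We put
\[ p_y=q_y:=\one,\qquad p_{u_s}=q_{v_s}:=\tau+s\one,\qquad q_{u_s}=p_{v_s}:=s^2e_s. \]
With $\F=\{0,1,\omega,\bar\omega\}$, this means
\[
P=\begin{pmatrix}
1&1&\omega&\bar\omega&0&0&0\\
1&0&\bar\omega&\omega&1&0&0\\
1&\bar\omega&0&1&0&\bar\omega&0\\
1&\omega&1&0&0&0&\omega
\end{pmatrix},\quad
Q=\begin{pmatrix}
1&0&0&0&1&\omega&\bar\omega\\
1&1&0&0&0&\bar\omega&\omega\\
1&0&\bar\omega&0&\bar\omega&0&1\\
1&0&0&\omega&\omega&1&0
\end{pmatrix}.
\]
The $(t,t')$ entry of $PQ^{\tp}$ is
\[ 1+(t+t')t'^2+t^2(t+t')=1+(t+t')^3. \]
This is $1$ for $t=t'$, and $0$ otherwise because every non-zero element of $\F$ has cube $1$. Thus we have a system, and the matroid given by Lemma \ref{lem: system} has rank $|B|=7$.

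If $(\{t\},\{b\})$ is an exchange pair with $t\in X$ and $b\in B$, then $p_b(t)q_b(t)\neq0$. The vector $\tau+s\one$ vanishes at $s$, which is the only place where $e_s$ does not. Hence $b=y$.

Let $W$ be spanned by $\one$ and $\tau$. We have $\one^{\tp}\one=4=0$, $\one^{\tp}\tau=\sum_t t=0$ and $\tau^{\tp}\tau=(\sum_t t)^2=0$, so $W=W^{\perp}$. Now $p_{u_s}\in W$ and $q_{v_s}\in W^{\perp}$ for every $s$, while $y$ satisfies both $p_y\in W$ and $q_y\in W^{\perp}$. By Lemma \ref{lem: tight}, no exchange pair $(X,Y)$ has $y\in Y$.
\end{proof}

\begin{rem}\label{rem: trace}
This example depends on the equation $|X|=0$ in $\F$. Indeed, take any system, multiply one column $p_y$ by $1+\lambda$, and apply the Cauchy--Binet formula to $\det(I+\lambda p_yq_y^{\tp})=1+\lambda q_y^{\tp}p_y$. We obtain
\[ \sum_{y\in Y\subseteq B,\ |Y|=|X|}\det P[X,Y]\det Q[X,Y]=q_y^{\tp}p_y. \]
The right-hand sides add up to $\operatorname{tr}I=|X|$. So if $|X|\neq0$ in $\F$, then $q_y^{\tp}p_y\neq0$ for some $y$. This $y$ lies in a $Y$ for which $(X,Y)$ is an exchange pair, and it can also be exchanged with a single element of $X$. The remark applies to every $\F$-representable matroid: if $A$ is the $B_0\times B_1$ matrix expressing $B_1$ in the base $B_0$, then the $X$-rows of $A$ and of $(A^{-1})^{\tp}$ form a system with the same exchange pairs.
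\end{rem}

\subsection{A counterexample over an arbitrary field}

In view of Remark \ref{rem: trace}, we must now allow first steps that are compatible with Lemma \ref{lem: tight}. We let two elements $\ell$ and $r$ carry the entire trace, and arrange that a serial exchange cannot get beyond these two.

\EveryField*
\begin{proof}
Let $X=\{a,a',b,c,d,d',f,g\}$ be the edge set of the directed graph in Figure \ref{fig: graph}. Its edges are
\begin{align*}
a,a'&\colon 1\to2, & b&\colon 1\to3, & c&\colon 4\to1, & d&\colon 5\to4,\\
d'&\colon 3\to5, & f&\colon 2\to3, & g&\colon 4\to2.
\end{align*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,vertex/.style={circle,draw,inner sep=1.5pt}]
\node[vertex] (v1) at (0,0) {$1$};
\node[vertex] (v2) at (5,0) {$2$};
\node[vertex] (v3) at (5,3) {$3$};
\node[vertex] (v4) at (0,3) {$4$};
\node[vertex] (v5) at (2.5,3) {$5$};
\draw[->] (v1) -- node[above] {$a$} (v2);
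\draw[->] (v1) to[bend right=22] node[below] {$a'$} (v2);
\draw[->] (v1) -- node[pos=0.22,above] {$b$} (v3);
\draw[->] (v4) -- node[left] {$c$} (v1);
\draw[->] (v5) -- node[above] {$d$} (v4);
\draw[->] (v3) -- node[above] {$d'$} (v5);
\draw[->] (v2) -- node[right] {$f$} (v3);
\draw[->] (v4) -- node[pos=0.78,above] {$g$} (v2);
\end{tikzpicture}
\caption{The graph whose cycle space is $W$.}\label{fig: graph}
\end{figure}

Throughout this proof we write $x$ instead of $e_x$ for $x\in X$. For a vertex $v$, let $\delta_v\in\F^X$ be the sum of the edges leaving $v$ minus the sum of the edges entering $v$. Let $W\subseteq\F^X$ be the cycle space of the graph. Then $W^{\perp}$ is spanned by the vectors $\delta_v$, and $\dim W=\dim W^{\perp}=4$. We will use that $W$ contains
\[ a-a',\qquad a-b+f,\qquad b+c+d+d',\qquad d+d'+f+g, \]
and that
\[ \delta_1=a+a'+b-c,\quad \delta_2=-a-a'+f-g,\quad \delta_4=c-d+g,\quad \delta_5=d-d'. \]
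Let $\mathcal{D}$ be the linear span of the matrices $ww'^{\tp}$ with $w\in W$ and $w'\in W^{\perp}$. Every member of $\mathcal D$ has trace zero, its columns in $W$ and its rows in $W^{\perp}$.

\begin{claim}\label{claim: adjust}
For every $X\times X$ matrix $A$ of trace zero there is a $D\in\mathcal{D}$ such that $A+D$ vanishes on the diagonal and at the positions $(b,a)$ and $(d,c)$.
\end{claim}
\begin{proof}
It suffices to show that the only linear relations satisfied by these ten entries on $\mathcal D$ are the multiples of the trace. Suppose that
\[ \sum_{x\in X}\lambda_xw(x)w'(x)+\alpha\, w(b)w'(a)+\beta\, w(d)w'(c)=0 \]
for all $w\in W$ and $w'\in W^{\perp}$. The choice $w=b+c+d+d'$, $w'=\delta_2$ gives $\alpha=0$, and the choice $w=d+d'+f+g$, $w'=\delta_1$ gives $\beta=0$. Let $x$ and $x'$ be distinct edges at a vertex $v$. The underlying graph is $2$-connected, so some cycle contains both. The vector $w\in W$ of this cycle and $w':=\delta_v$ are simultaneously non-zero only at $x$ and $x'$. Since $w^{\tp}w'=0$, we get $\lambda_x=\lambda_{x'}$. By connectivity, all the $\lambda_x$ are equal.
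\end{proof}

The system will have four \emph{special} elements $\ell,\ell',r,r'$, with
\begin{align*}
p_{\ell}&:=4(a-a'), & q_{\ell}&:=a+b,\\
p_{\ell'}&:=-3(a-b+f), & q_{\ell'}&:=c-a',\\
p_{r}&:=c+d, & q_{r}&:=4(d-d'),\\
p_{r'}&:=-b-d', & q_{r'}&:=-3(d-c-g).
\end{align*}
Some of these vectors are zero in characteristic $2$ or $3$, which does no harm. Observe that
\begin{equation}\label{eq: special}
p_{\ell},\ p_{\ell'},\ p_r-p_{r'}\in W\qquad\text{and}\qquad q_r,\ q_{r'},\ q_{\ell}-q_{\ell'}\in W^{\perp}.
\end{equation}
The matrices $L:=p_{\ell}q_{\ell}^{\tp}+p_{\ell'}q_{\ell'}^{\tp}$ and $R:=p_{r}q_{r}^{\tp}+p_{r'}q_{r'}^{\tp}$ both have trace $4$. Let
\[ \Gamma:=\{(x,x):\ x\in X\}\cup\{(a,a'),\ (b,a),\ (d,c),\ (d',d)\}. \]

\begin{claim}\label{claim: ST}
There are $X\times X$ matrices $S$ and $T$ vanishing on $\Gamma$ such that the columns of $S$ lie in $W$, the rows of $T$ lie in $W^{\perp}$, and $I-L-R-S-T\in\mathcal{D}$.
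\end{claim}
\begin{proof}
Let $\Pi$ be an idempotent matrix with image $W$. The columns of $\Pi$ and $L$ lie in $W$, the rows of $I-\Pi$ and $R$ lie in $W^{\perp}$, and each of these four matrices has trace $4$. Claim \ref{claim: adjust} provides $D,D'\in\mathcal{D}$ such that
\[ S:=\Pi-L+D\qquad\text{and}\qquad T:=I-\Pi-R+D' \]
vanish on the diagonal and at $(b,a)$ and $(d,c)$. Only the positions $(a,a')$ and $(d',d)$ remain to be checked.

As $d-d'\in W^{\perp}$, the rows $d$ and $d'$ of $S$ agree, so $S_{d',d}=S_{d,d}=0$. As $a-a'\in W$, the columns $a$ and $a'$ of $T$ agree, so $T_{a,a'}=T_{a,a}=0$. Next, $q_{\ell}^{\tp}(a-a')=q_{\ell'}^{\tp}(a-a')=1$, and therefore
\[ S\cdot(a-a')=(a-a')-p_{\ell}-p_{\ell'}. \]
The $a$-coordinate of this vector is $1-4+3=0$, whence $S_{a,a'}=S_{a,a}=0$. Similarly, $p_{r}^{\tp}(d-d')=p_{r'}^{\tp}(d-d')=1$ yields
\[ T^{\tp}\cdot(d-d')=(d-d')-q_r-q_{r'}. \]
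Here the $d$-coordinate is $1-4+3=0$, whence $T_{d',d}=T_{d,d}=0$.
\end{proof}

Fix a basis $w_1,\dots,w_4$ of $W$ and write $I-L-R-S-T=\sum_{j=1}^4w_jw_j'^{\tp}$ with $w_j'\in W^{\perp}$. Besides the special elements, our system has sixteen \emph{ordinary} elements, given by the pairs $(Sx,x)$ and $(x,T^{\tp}x)$ for $x\in X$, and four \emph{wasteful} elements, given by the pairs $(w_j,w'_j)$. The $24$ matrices $p_yq_y^{\tp}$ add up to $I$, so this is indeed a system, and its matroid has rank $24$. Every element $y$ satisfies $p_y\in W$ or $q_y\in W^{\perp}$.

Assume that $x_1,\dots,x_8$ and $y_1,\dots,y_8$ show $X$ to be serially exchangeable, and let $Y:=\{y_1,\dots,y_8\}$. By Lemma \ref{lem: tight} and \eqref{eq: special},
\begin{equation}\label{eq: excluded}
Y\text{ contains no wasteful element},\quad \{\ell,\ell'\}\not\subseteq Y\quad\text{and}\quad\{r,r'\}\not\subseteq Y.
\end{equation}
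We prove by induction on $i$ that $(x_i,y_i)$ is $(a,\ell)$ or $(d,r)$. For $i=3$ this is the desired contradiction.

Suppose that it is true for the steps before the $i$th one, and put $x:=x_i$, $p:=p_{y_i}$ and $q:=q_{y_i}$. Let $\varepsilon:=1$ if $\ell$ was used in an earlier step and $\varepsilon:=0$ otherwise, and define $\eta$ in the same way for $r$. If one of them was used, then $4\neq0$ in $\F$. We clear the rows $x_1,\dots,x_{i-1}$ of $p$ and $q$ by subtracting multiples of the earlier columns. The vectors of $\ell$ are supported on $\{a,a',b\}$ and those of $r$ on the disjoint set $\{c,d,d'\}$, so the results are
\begin{align*}
\bar p&=p-\varepsilon\,p(a)\,(a-a')-\eta\,p(d)\,(c+d),\\
\bar q&=q-\varepsilon\,q(a)\,(a+b)-\eta\,q(d)\,(d-d').
\end{align*}
The $i\times i$ submatrices of $P$ and $Q$ belonging to the first $i$ steps are invertible, hence $\bar p(x)\bar q(x)\neq0$. Since $x\notin\{x_1,\dots,x_{i-1}\}$, we have
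\[
\bar p(x)\bar q(x)=p(x)q(x)+
\begin{cases}
\varepsilon\,p(a)q(a') & \text{if } x=a',\\
-\varepsilon\,p(b)q(a) & \text{if } x=b,\\
-\eta\,p(d)q(c) & \text{if } x=c,\\
\eta\,p(d')q(d) & \text{if } x=d',\\
0 & \text{otherwise.}
\end{cases}
\]
In particular, $pq^{\tp}$ does not vanish on $\Gamma$. Thus $y_i$ is not ordinary, and by \eqref{eq: excluded} it must be special. The following table shows where $pq^{\tp}$ can be non-zero.
\[
\begin{array}{c|c|c}
y_i & \text{possible non-zero positions} & \text{those in }\Gamma\\ \hline
\ell & \{a,a'\}\times\{a,b\} & (a,a)\\
\ell' & \{a,b,f\}\times\{a',c\} & (a,a')\\
r & \{c,d\}\times\{d,d'\} & (d,d)\\
r' & \{b,d'\}\times\{c,d,g\} & (d',d)
\end{array}
\]
So $y_i=\ell'$ would require $\varepsilon=1$ and $y_i=r'$ would require $\eta=1$, both contrary to \eqref{eq: excluded}. In the two remaining cases $(x_i,y_i)$ is $(a,\ell)$ or $(d,r)$, which completes the induction.
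\end{proof}

\section{Serial exchange of at most three elements}\label{sec: positive}

After the first element has been exchanged, we will work with two matroids of rank two. We record two simple facts about them.

\begin{lem}\label{lem: rank two}
Let $N_0$ and $N_1$ be matroids of rank two on the same ground set, and call an element \emph{proper} if it is a loop in neither of them.
\begin{enumerate}[label=(\alph*)]
\item\label{item: crossing} If $\{c,d\}$ is a common base and the proper element $e$ forms a common base with neither $c$ nor $d$, then $e$ is parallel to $c$ in one of the matroids and to $d$ in the other.
\item\label{item: one class} If a set contains no common base, then for some $i$ its proper elements are pairwise parallel in $N_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Two proper elements form a common base unless they are parallel in some $N_i$. Part \ref{item: crossing} follows since in each $N_i$ the element $e$ is parallel to at most one of $c$ and $d$. For \ref{item: one class}, suppose that the proper elements $e$ and $e'$ of the set are not parallel in $N_0$. Then they are parallel in $N_1$. Every proper element of the set fails to be parallel in $N_0$ to one of $e$ and $e'$, so it is parallel to both in $N_1$.
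\end{proof}

\ThreeHolds*
\begin{proof}
By Lemma \ref{lem: padding} we may assume that $|X|=3$. We may also assume that the ground set of our matroid $M$ is $B_0\cup B_1$. Let $K:=B_0\setminus X$ and consider the matroids
\[ M_0:=M/K\qquad\text{and}\qquad M_1:=(M-K)^* \]
on $X\cup B_1$. The set $X$ is a base of both, so they have rank three. For $Z\subseteq X$ and $Y\subseteq B_1$, the pair $(Z,Y)$ is an exchange pair if and only if $(X\setminus Z)\cup Y$ is a common base of $M_0$ and $M_1$. Our task is therefore to replace the three elements of $X$ one by one with elements of $B_1$, passing through common bases only. Suppose for a contradiction that this is impossible.

We need two further properties, both symmetric in $M_0$ and $M_1$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Some common base is contained in $B_1$.
\item\label{P2} If $H_0$ and $H_1$ are flats of $M_0$ and $M_1$ respectively, then $H_0\cup H_1$ does not miss exactly one element of $X\cup B_1$.
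\end{enumerate}
Property \ref{P1} is Proposition \ref{prop: Greene}. For \ref{P2}, suppose that $e$ is the only missing element, and extend each $H_i$ to a hyperplane of $M_i$ avoiding $e$. The complements of these hyperplanes are a cocircuit and a circuit of $M$ whose intersection is $\{e\}$, which is impossible.

Write $\spn_i$ for the span in $M_i$. For $y\in B_1$, let $X_i(y)$ be the smallest subset of $X$ that spans $y$ in $M_i$. Thus $x\in X_i(y)$ if and only if $X-x+y$ is a base of $M_i$. We call $y$ \emph{initial} if $X_0(y)\cap X_1(y)\neq\emptyset$, and \emph{useful} if it lies in a common base contained in $B_1$. Applying \ref{P2} to the flats $\spn_i(X-x)$ shows that
\begin{equation}\label{eq: partner}
\text{for every } x\in X \text{ there is a } y\in B_1 \text{ with } x\in X_0(y)\cap X_1(y).
\end{equation}

\begin{claim}\label{claim: useful}
Some element of $B_1$ is both initial and useful.
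\end{claim}
\begin{proof}
Take an initial $y$ and suppose that it is not useful. Then $B_1-y$ contains no common base of $M_0/y$ and $M_1/y$. By Lemma \ref{lem: rank two}\ref{item: one class} and symmetry, we may assume that there is a line $H\ni y$ of $M_0$ with $B_1\subseteq H\cup\spn_1(y)$. The common base given by \ref{P1} has an element $z\notin H$. This $z$ is useful and parallel to $y$ in $M_1$, so $X_1(z)=X_1(y)$.

If $x\in X\setminus X_1(y)$, then the flats $H$ and $\spn_1(X-x)$ cover $B_1\cup(X-x)$, and \ref{P2} forces $x\in H$. Hence $X\setminus X_1(z)\subseteq H$. Since $z\notin H$, the set $X_0(z)$ is not contained in $H$, and so it meets $X_1(z)$. Therefore $z$ is initial.
\end{proof}

\begin{claim}\label{claim: types}
Let $y$ be initial and useful, and let $N_i:=M_i/y$. Then $X$ can be labelled as $\{x,x',x''\}$ so that $X_0(y)=X_1(y)=\{x',x''\}$ and every proper element of $B_1-y$ has one of the following types:
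\begin{enumerate}[label=(\Roman*)]
\item it is parallel to $x$ in both $N_0$ and $N_1$;
\item it is parallel to $x$ in $N_0$ and to $x'$ in $N_1$;
\item it is parallel to $x'$ in $N_0$ and to $x$ in $N_1$.
\end{enumerate}
Moreover, the elements of types (II) and (III) are useful.
\end{claim}
\begin{proof}
Within this proof, common bases with two elements are those of $N_0$ and $N_1$. First we note:
\begin{enumerate}[label=($\ast$)]
\item\label{star} If $\{z,z'\}\subseteq X$ and $\{e,e'\}\subseteq B_1$ are common bases, then $\{z,e\}$ is not.
\end{enumerate}
Indeed, otherwise $X$, $\{y,z,z'\}$, $\{y,z,e\}$, $\{y,e,e'\}$ would be a sequence of the kind we assumed not to exist.

As $y$ is initial and useful, there are common bases $\{x,x'\}\subseteq X$ and $\{c,d\}\subseteq B_1$. By \ref{star} and Lemma \ref{lem: rank two}\ref{item: crossing}, each of $x$ and $x'$ is parallel to $c$ in one $N_i$ and to $d$ in the other. Since $x$ and $x'$ are parallel in neither matroid, we may name $c$ and $d$ so that $c$ has type (II) and $d$ has type (III). Every element of type (II) forms a common base with $d$, and every element of type (III) forms one with $c$. So all of these are useful.

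Let $e\in B_1-y$ be proper, and suppose that in $N_i$ it is parallel to neither $x$ nor $x'$. Choose $z\in\{x,x'\}$ that is not parallel to $e$ in $N_{1-i}$, and let $e'\in\{c,d\}$ be parallel to $z$ in $N_{1-i}$. Then $\{e,e'\}$ and $\{z,e\}$ are common bases, contradicting \ref{star}. Hence $e$ has one of the three types, or else it is parallel to $x'$ in both matroids. If there were an $e$ of type (I) and an $e'$ of this fourth type, then $\{e,e'\}$ and $\{x',e\}$ would again contradict \ref{star}. Interchanging the names of $x$ and $x'$, and those of $c$ and $d$, if necessary, we may assume that the fourth type does not occur.

Now the flats $\spn_0(y,x)$ and $\spn_1(y,x)$ cover $B_1+x$ and miss $x'$. By \ref{P2} they also miss the third element $x''$ of $X$, that is, $\{x,x''\}$ is a common base. Using \ref{star} and Lemma \ref{lem: rank two}\ref{item: crossing} once more, we see that $x''$ is parallel to $c$ in one $N_i$ and to $d$ in the other. It is parallel to $x$ in neither, so it is parallel to $x'$ in both. This means that $\{y,x',x''\}$ is a circuit of both $M_0$ and $M_1$, and thus $X_0(y)=X_1(y)=\{x',x''\}$.
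\end{proof}

Fix an initial and useful $y$, and label $X$ as in Claim \ref{claim: types}. By \eqref{eq: partner} there is a $z\in B_1$ with $x\in X_0(z)\cap X_1(z)$. For both $i$, it lies outside $\spn_i(x',x'')=\spn_i(y,x')$. Therefore $z$ is proper and has type (I), so
\begin{equation}\label{eq: z}
\spn_i(y,z)=\spn_i(y,x)\qquad\text{for } i\in\{0,1\}.
\end{equation}

\begin{claim}\label{claim: u}
There is a $u\in B_1\setminus\spn_0(y,x)$ that is parallel to $y$ in $M_1$.
\end{claim}
\begin{proof}
The only element of $X$ missed by the flats $\spn_0(y,x)$ and $\spn_1(x,x'')$ is $x'$. By \ref{P2} they also miss some $u\in B_1$, which is then a loop of neither $M_0$ nor $M_1$. Suppose that $u$ is not parallel to $y$ in $M_1$. Then $u$ is proper and must have type (III). So $u$ is useful, and it lies on the line $\spn_1(y,x)$ but in neither $\spn_1(y)$ nor $\spn_1(x)$. This line meets $\spn_1(x,x')$ and $\spn_1(x,x'')$ in $\spn_1(x)$, and it meets $\spn_1(x',x'')$ in $\spn_1(y)$. Hence $X_1(u)=X$. As $X_0(u)\neq\emptyset$, the element $u$ is initial as well as useful. But then Claim \ref{claim: types}, applied to $u$, gives $|X_1(u)|=2$, a contradiction.
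\end{proof}

By symmetry there is also a $u'\in B_1\setminus\spn_1(y,x)$ that is parallel to $y$ in $M_0$. We have $X_1(u)=X_1(y)=\{x',x''\}$. Since $u\notin\spn_0(x)$, the set $X_0(u)$ contains some $x^*\in\{x',x''\}$, and so $X-x^*+u$ is a common base. By \eqref{eq: z}, each of $\{x,u'\}$ and $\{z,u'\}$ spans the line $\spn_0(y,x)$ of $M_0$, which avoids $u$. Likewise, each of $\{x,u\}$ and $\{z,u\}$ spans the line $\spn_1(y,x)$ of $M_1$, which avoids $u'$. Consequently
\[ X,\qquad X-x^*+u,\qquad \{x,u,u'\},\qquad \{z,u,u'\} \]
are common bases of $M_0$ and $M_1$, each obtained from the previous one by replacing an element of $X$ with an element of $B_1$. This contradiction completes the proof.
\end{proof}

The matroid in Theorem \ref{thm: every field} depends on the field, which leaves the following problem.

\begin{quest}
If $B_0$ and $B_1$ are disjoint bases of a finite regular matroid, is every $X\subseteq B_0$ serially exchangeable?
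\end{quest}

\end{document}
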